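# Multiple flag manifolds of finite type for real semisimple groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a real semisimple Lie group or, more generally, a semisimple group over a field of characteristic zero. We determine all products of flag manifolds of $G$ that consist of finitely many $G$-orbits. For triples of Platonic type we also give a normal form for the orbits.

Keywords: flag manifold, finite type, restricted root system, Shilov boundary, Maslov index

MSC: 22F30, 14M15, 20G15

## Introduction

Let $G$ be a real semisimple Lie group with proper parabolic subgroups $P_1,\dots,P_r$. The product $X=G/P_1\times\dots\times G/P_r$ is of *finite type* if $G$ has finitely many orbits in it. Clerc and Neeb [CN06] described the orbits on triples in the Shilov boundary of a tube type domain. They asked which other flag manifolds behave similarly, and noted how little was known for real groups. In this paper we list all multiple flag manifolds of finite type. The proof works over any field of characteristic zero, so it covers $p$-adic groups as well.

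One may assume that $G$ is simple. Two factors always give finite type and four never do, so the problem concerns triples. A flag manifold is determined by its *type*, a non-empty set $I$ of simple restricted roots. We number these as in Bourbaki and write $l$ for $\{l\}$; singletons correspond to maximal parabolics. The *depth* $d(I)$ is the sum of the coefficients of the highest root at the nodes in $I$. We call a restricted root system $\Sigma$ of type $B_n$, $C_n$ or $F_4$ *thick* if the short roots have larger multiplicity than the long ones.

The main result, Theorem VI.1, says that the triples of finite type are those of Table 1, up to permutations and automorphisms of the Dynkin diagram. Here $*$ is an arbitrary type, $l$ and $m$ are arbitrary nodes, and $c(I)$ is defined in V.2. A complex group belongs to the row of its split real form.

**Table 1.**

| $\Sigma$ | real groups | triples of finite type |
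|---|---|---|
| $A_n$ | $SL_{n+1}(\mathbb R)$, $SL_{n+1}(\mathbb H)$, $SO(1,q)$, $E_{6(-26)}$ | $(1,*,*)$; $(l,m,*)$; $(l,I,J)$ with $\#I=2$, $\#J\le4$; $(2,I,*)$ with $\#I=2$; $(l,I,*)$ with $I=\{1,m\},\{m,m+1\},\{m,n\}$ |
| $B_n$, $C_n$, not thick | $SO(n,n+1)$, $Sp_{2n}(\mathbb R)$ | $(1,l,*)$; $(n,n,*)$; $(n,l,I)$ with $\#I\le2$ |
| $B_n$, thick | $SO(n,q)$, $q\ge n+2$ | $(1,l,*)$ |
| $C_n$, thick | $SU(n,n)$, $Sp(n,n)$, $SO^*(4n)$, $E_{7(-25)}$ | $(n,1,*)$; $(n,n,*)$; $(n,l,I)$ with $\#I\le2$ |
| $D_n$ | $SO(n,n)$ | $(1,l,*)$; $(1,\{l,n\},*)$; $(n,I,*)$ with $I=2,3,n-1,n,\{1,2\},\{1,n-1\},\{1,n\},\{n-1,n\}$; $(n,l,I)$ with $c(I)\le5$; $(6,4,\{2,4,5\})$ if $n=6$ |
| $E_6$ | $E_{6(6)}$ | $(1,I,*)$ with $d(I)\le2$ |
| $E_7$ | $E_{7(7)}$ | $(7,1,*)$; $(7,2,*)$; $(7,7,*)$; $(7,6,I)$ with $I$ a node, a pair other than $35,45,46,47$, or one of the triples $123,127,134,136,137,267,567$ |
| $F_4$, not thick | $F_{4(4)}$ | $(1,4,I)$ with $d(I)\le4$ |
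| $BC_n$, $G_2$, $E_8$, thick $F_4$ | all others | none |

The table has a uniform explanation: a triple is of finite type if and only if it contains none of a few *critical triples*, all of rank at most five. It cannot be obtained by complexification alone. For $SL_n(\mathbb H)$ and $Sp(n,n)$ there are manifolds of finite type whose complexifications have infinitely many orbits.

We also describe the orbits when the numbers $p_i=d(I_i)+1$ satisfy $\sum 1/p_i>1$. Every triple is then generic in a multiple flag manifold of a Levi subgroup (Theorem III.1). The Shilov boundary is the case $(p_1,p_2,p_3)=(2,2,2)$. For the other entries of Table 1 we prove finiteness only.

Earlier classifications concern split groups. Magyar, Weyman and Zelevinsky treated types $A$ and $C$ over algebraically closed fields [MWZ99], [MWZ00]. Matsuki treated split orthogonal groups [Ma15], [Ma19]; in even dimension he works with the disconnected group $O_{2n}$. The case where one $P_i$ is a Borel subgroup is due to Littelmann [Li94] and Stembridge [St03]; see also [RRS92]. Type $F_4$ was studied by computer in [BDEK17] (see Remark V.7), and the survey [FN23] lists type $E$ as open. For non-split real groups, besides [CN06], the case of three minimal parabolics is known (see [KM14]). Our arguments include the split groups, and we use none of these classifications.

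Several ideas are borrowed. The critical triples of classical split type appear in the papers just cited. Proposition II.1 is a rational version of the isotropy of the global nilpotent cone [La88], [Fa93], [Gi01]. The counts in Proposition II.2 and Lemma II.3 are familiar from quiver varieties [CB01] and from the parabolic Hitchin map [BK18]. Section III follows the theory of weighted projective lines [GL87].

Section I introduces the critical triples. Section II gives criteria for finiteness, and Section III the normal form. Sections IV and V go through the root systems, and Section VI collects the results. An appendix recalls the list of non-split groups.

## I. Critical triples

**I.1. The setting.** Let $k$ be a field of characteristic zero, $G$ a connected semisimple $k$-group, and $P_i$ parabolic $k$-subgroups. We say that $X=\prod G/P_i$ is of *finite type* if $X(k)$ meets only finitely many $G(\bar k)$-orbits. For a local field this is equivalent to the finiteness of $G(k)\backslash X(k)$ ([BS64, Cor. 6.4]). For $k=\mathbb R$ one may also pass to the identity component of $G(\mathbb R)$. Finite type over $\bar k$ implies finite type over $k$.

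We may take $G$ adjoint. Then $G$ and $X$ are products over the $k$-simple factors, and each factor comes from an absolutely simple group by restriction of scalars. This operation affects neither finite type, nor the restricted root system, nor thickness. We therefore assume that $G$ is absolutely simple and that all $P_i$ are proper. For $r\le2$, finite type follows from the Bruhat decomposition.

**I.2. Types.** Let $A$ be a maximal split torus, $\Sigma$ the restricted root system, $W$ its Weyl group and $\Pi$ the set of simple roots. For $I\subseteq\Pi$, let $\lambda_I$ be the cocharacter of $A$ on which the roots in $I$ take the value $1$ and the other simple roots vanish. Its centralizer is denoted $L_I$. The non-negative weight spaces of $\lambda_I$ form the Lie algebra of $P_I$, and its largest weight in $\mathfrak g$ is $d(I)$.

For $x\in G/P_I$, let $\mathfrak n(x)$ be the nilradical of the stabilizer of $x$ in $\mathfrak g$. The Killing form $\kappa$ identifies it with the cotangent space at $x$.

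**I.3. Induced types.** A *Levi subsystem* $\Psi$ is the intersection of $\Sigma$ with a linear subspace. Let $w\in W$ and make the restriction of $w\lambda_I$ to $\Psi$ dominant. Let $J$ be the set of simple roots of $\Psi$ on which it is then non-zero. This is the type of the parabolic subgroup that $wP_Iw^{-1}$ cuts out of the Levi subgroup.

We say that $I$ *induces* $J$ on $\Psi$, and that $I$ *covers* every subset of $J$. Inducing is transitive. We call $I$ *regular on* $\Psi$ if some $w\lambda_I$ vanishes on no root of $\Psi$. In that case $d(I)$ is at least the height of the highest root of $\Psi$. This height is $2$ for $A_2$, $3$ for $A_3$ and $B_2$, and $5$ for $A_5$, $B_3$ and $C_3$.

**Definition I.4.** The *critical triples* are listed in Table 2. There $\Pi$ is the set of all nodes of $\Psi$, and $s$ is the short simple root. The last column compares the dimension of the triple flag variety with that of the split simple group.

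**Table 2.**

| $\Psi$ | $(J_1,J_2,J_3)$ | dimensions |
|---|---|---|
| $A_2$ | $(\Pi,\Pi,\Pi)$ | $9>8$ |
| $B_2$ | $(l,\Pi,\Pi)$ | $11>10$ |
| $G_2$ | any three nodes | $15>14$ |
| $A_3$ | $(2,\Pi,\Pi)$ | $16>15$ |
| $B_3$, $C_3$ | $(3,2,\Pi)$ | $22>21$ |
| $A_5$ | $(3,\{2,4\},\Pi)$ | $36>35$ |
| $BC_1$ | $(1,1,1)$ | |
| $B_2$, thick | $(s,s,s)$ | |

A triple $(I_1,I_2,I_3)$ *contains* a critical triple if, after a permutation, the $I_i$ cover the $J_i$ on one and the same Levi subsystem $\Psi$. Otherwise we call it *admissible*.

The following argument goes back to Richardson [Ri67].

**Lemma I.5.** *Let $H\supseteq A$ be a connected reductive $k$-subgroup and $w_i\in W$. If $X$ is of finite type, then $Y=\prod Hw_iP_i/P_i$ is of finite type for $H$.*

**Proof.** Write $\mathfrak g=\mathfrak h\oplus\mathfrak m$ with $\mathfrak m$ stable under $H$. For $y\in Y$, the stabilizer of each $y_i$ is defined by a cocharacter of $H$, so its Lie algebra is compatible with this decomposition. Hence $\mathfrak g.y\cap T_yY=\mathfrak h.y$. Each $H$-orbit in $Y\cap G.y$ is therefore open in this set, so there are finitely many. ∎

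**Proposition I.6.** *If $X$ is of finite type, then $r\le3$, and for $r=3$ the triple of types is admissible.*

**Proof.** By [BT65, Th. 7.2], $G$ contains a split reductive subgroup with maximal torus $A$ whose roots are the non-multipliable roots of $\Sigma$. We apply Lemma I.5 to its Levi subgroups. Since $Y(k)$ is Zariski dense, $Y$ is not of finite type when its dimension exceeds that of the adjoint group of $H$.

Any given root is non-zero on some $W$-conjugate of $\lambda_I$. So for $r\ge4$ we obtain $PGL_2$ acting on $(\mathbb P^1)^r$, which is not of finite type. The same remark shows that every triple contains the critical triple on $BC_1$ if $\Sigma$ is not reduced. For reduced $\Sigma$, the dimension count disposes of the first six rows of Table 2.

For the last two rows, Lemma I.5 and I.1 allow us to assume that $\Sigma=\Psi$ and that all $P_i$ equal the group $P=LN$ of the indicated type. This group is conjugate to its opposite $P^-$, and $\mathfrak n=\mathfrak g_1\oplus\mathfrak g_2$. Two triples $(P,P^-,\exp(v).P^-)$ with $v\in\mathfrak n$ are conjugate if and only if the vectors $v$ are conjugate under $L$.

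Let $f(v)$ be the determinant of the map $\mathfrak n^-\to\mathfrak g/\mathfrak p^-$ induced by $\operatorname{Ad}(\exp v)$. This polynomial is a relative invariant of $L$. It is non-zero exactly when $\exp(v).P^-$ is opposite to $P^-$, and its restriction to $\mathfrak g_2$ is homogeneous of positive degree. Suppose that $f(u)f(t)\ne0$ for some rational $u\in\mathfrak g_1$ and $t\in\mathfrak g_2$. Then $f(u)/f(ct)$ is an $L$-invariant of $u+ct$, and it takes infinitely many values for $c\in k^\times$. It remains to find $u$ and $t$.

For $BC_1$ any non-zero vectors will do, because distinct proper parabolic $k$-subgroups are opposite in rank one.

For thick $B_2$, Theorem A.1 shows that $G$ comes from a form on a space $U\oplus V_0\oplus U'$, where $U$ and $U'$ are isotropic and in duality, and $P$ is the stabilizer of $U$. There are two cases:

- the form is quadratic, $\dim U=2$, and $V_0$ is anisotropic of dimension at least $2$;
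- the form is $\pm$hermitian over a division algebra $D\ne k$, $\dim U=1$, and $V_0$ is a hyperbolic plane.

In both cases $\mathfrak g_1=\operatorname{Hom}(U',V_0)$, and $\mathfrak g_2$ consists of the skew maps $U'\to U$. We have $f(u+t)\neq0$ if and only if $t-\frac12u^*u$ is invertible. Take any $t\ne0$, and let $u$ be an injection onto a non-degenerate subspace of $V_0$. ∎

## II. Pencils

From now on $r=3$. A *pencil* over $x\in X(k)$ is a triple of $k$-rational elements $\xi_i\in\mathfrak n(x_i)$ with $\xi_1+\xi_2+\xi_3=0$. Thus pencils are the conormal vectors of the orbit of $x$. A pencil is *nilpotent* if all linear combinations of the $\xi_i$ are nilpotent. Fix distinct $z_1,z_2,z_3\in k$ and put
$$\varphi=\sum_i\frac{\xi_i\,dz}{z-z_i}.$$
This differential on $\mathbb P^1$ is regular at infinity.

**Proposition II.1.** *If $X$ is not of finite type, there is a non-nilpotent pencil over some point of $X(k)$.*

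**Proof.** Let $Z$ be minimal among the closed $G$-stable $k$-subvarieties whose $k$-points meet infinitely many orbits. Since $G(k)$ is dense in $G$, minimality shows that $Z(k)$ is dense in $Z$, that $Z$ is absolutely irreducible, and that $Z$ has no dense orbit. By Rosenlicht's theorem there is a non-constant invariant $f\in K=k(Z)$.

Let $x\in X(K)$ be the generic point of $Z$. Extend $df$ to a $K$-rational covector $\xi$ of $X$ at $x$. It annihilates $\mathfrak g.x$, so it is a pencil. It suffices to show that $\xi$ is not nilpotent, for then we can specialize to a general point of $Z(k)$.

Choose a derivation $\partial$ of $\bar K$ over $\bar k$ with $\partial f\ne0$. Write $x_i=g_iP_i$ and $\delta_i=(\partial g_i)g_i^{-1}$. Then
$$\partial f=\sum_i\kappa(\xi_i,\delta_i).\tag{2.1}$$

Suppose that $\xi$ is nilpotent. By the Jacobson–Morozov theorem over $\bar K(z)$, there are a parabolic subgroup $Q$ over $\bar k$ and a morphism $q\colon\mathbb P^1_{\bar K}\to G/Q$ such that $\varphi$ takes its values in $\mathfrak n(q(z))$. In particular $\xi_i\in\mathfrak n(q(z_i))$.

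Write locally $q=hQ$, put $\partial z=0$, and let $\eta=(\partial h)h^{-1}$. Modulo the Lie algebra of the stabilizer of $q(z)$, the function $\eta$ is independent of the choice of $h$. Hence $\kappa(\varphi,\eta)$ is a global rational differential, with poles at most at the $z_i$.

By the Bruhat decomposition we may choose $g_i=h(z_i)u_iw_i$ with $u_i\in Q(\bar K)$ and $w_i\in G(\bar k)$. Then $\delta_i-\eta(z_i)$ stabilizes $q(z_i)$, so it is orthogonal to $\xi_i$. The residue at $z_i$ is therefore $\kappa(\xi_i,\delta_i)$. The residue theorem and (2.1) give $\partial f=0$, a contradiction. ∎

**Proposition II.2.** *Let $k$ be algebraically closed. If $X$ is not of finite type, then the $I_i$ induce types $J_i$ on some irreducible Levi subsystem $\Psi$ such that $\dim Y>\dim H$. Here $H$ is the simple group with root system $\Psi$, and $Y=\prod H/P_{J_i}$.*

**Proof.** Take a non-nilpotent pencil $\xi$ over $x$. Let $\mathfrak q$ be minimal among the parabolic subalgebras containing all $\xi_i$, and let $\mu$ be a cocharacter defining it. Replace $(x,\xi)$ by $\lim_{t\to0}\mu(t).(x,\xi)$. This gives a pencil for the Levi subgroup centralizing $\mu$, with flags of induced types. It is still non-nilpotent, since invariant polynomials keep their values.

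Project to a simple factor $\mathfrak h$ in which the pencil is non-nilpotent. We obtain a point $(y,\xi')\in T^*Y$ in the zero fibre of the moment map $M(y,\xi')=\sum\xi_i'$.

By minimality, no proper parabolic subalgebra of $\mathfrak h$ contains all $\xi'_i$. The centralizer of any non-zero element of $\mathfrak h$ lies in a proper parabolic subalgebra. So $(y,\xi')$ has finite stabilizer, and $M$ is a submersion there. Hence $M^{-1}(0)$ has dimension $2\dim Y-\dim H$ at this point.

This fibre contains the orbit of $(y,\xi')$ under $H$ and scalar multiplication. That orbit has dimension $\dim H+1$, because some homogeneous invariant of positive degree is non-zero at $\xi'$. Thus $\dim Y>\dim H$. ∎

The next lemma uses rationality in an essential way: all dimensions in it are taken over $D$.

**Lemma II.3.** *Let $D$ be a finite-dimensional division algebra over $k$, and let $\xi_1,\xi_2,\xi_3$ be endomorphisms of a finite-dimensional $D$-vector space $V$ with sum zero. Suppose that $\xi_i$ maps each member of a flag $F^i$ into the preceding one, and let $a^i$ list the dimensions of the successive quotients of $F^i$.*

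*Let $j$ be the dimension of the Fitting summand on which $s\xi_1+t\xi_2$ is invertible, for indeterminates $s,t$. If $j>0$, there are lists $b^i\le a^i$ of non-negative integers, each with sum $j$, whose largest entries $m_i\geq 1$ satisfy*
$$m_1+m_2+m_3\le j.\tag{2.2}$$

**Proof.** Let $e$ be the degree of $D$ over its centre. The last non-zero coefficient $c(s,t)$ of the reduced characteristic polynomial of $s\xi_1+t\xi_2$ is a binary form of degree $je$.

Near the points $(1:0)$, $(0:1)$, $(1:1)$, our endomorphism has the form $\psi=\pm\xi_i+\varepsilon\eta$, with a local parameter $\varepsilon$. Let $M$ be the intersection of $V[[\varepsilon]]$ with the Fitting summand in $V((\varepsilon))$. Up to sign, $c$ is the reduced norm of $\psi|_M$. By the theory of elementary divisors over $D[[\varepsilon]]$, its order is $e$ times the length of $M/\psi M$. This length is at least the dimension of the kernel of $\xi_i$ on $M/\varepsilon M$.

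Now $M/\varepsilon M$ is a $j$-dimensional subspace of $V$. On it $F^i$ induces a flag with quotient dimensions $b^i\le a^i$, which $\xi_i$ lowers. So the kernel has dimension at least $m_i$. Thus $c$ has at least $e(m_1+m_2+m_3)$ zeros, and (2.2) follows. ∎

## III. Orbits of Platonic triples

We call $(I_1,I_2,I_3)$ *Platonic* if the numbers $p_i=d(I_i)+1$ satisfy $\sum 1/p_i>1$.

**Theorem III.1.** *Suppose that the triple of types is Platonic. Let $x\in X(k)$, let $S$ be a maximal split torus of its stabilizer, and let $L$ be the centralizer of $S$ in $G$. Then $L.x$ is open in the multiple flag variety $Y=L.x_1\times L.x_2\times L.x_3$ of $L$.*

**Proof.** The stabilizer of $x_i$ contains $S$, so it is defined by a conjugate $\lambda_i$ of $\lambda_{I_i}$ with values in $L$. This cocharacter grades $\mathfrak s=[\mathfrak l,\mathfrak l]$ by spaces $\mathfrak s_{i,m}$ with $|m|<p_i$. Suppose that $L.x$ is not open in $Y$. Then there is a non-zero pencil $\xi$ over $x$ with values in $\mathfrak s$.

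Over $\bar k$ there is a Galois cover $\pi\colon C\to\mathbb P^1$, unique up to isomorphism, which is ramified of order $p_i$ over $z_i$ and unramified elsewhere. The curve $C$ is a projective line, and the Galois group $\Gamma$ is dihedral, tetrahedral, octahedral or icosahedral.

Let $\mathcal A$ be the sheaf of rational $\mathfrak s$-valued functions on $C$ which are regular away from the ramification points, and whose component in $\mathfrak s_{i,m}$ has order at least $-m$ at each point over $z_i$. It depends only on the filtrations defined by the $x_i$. In a local parameter $\tau$ at such a point, $\lambda_i(\tau)$ identifies $\mathcal A$ with the trivial bundle of Lie algebras. So $\mathcal A$ is the adjoint bundle of a principal bundle. The inequality $|m|<p_i$ has two consequences.

(a) A $\Gamma$-invariant section of $\mathcal A$ is a function of $z$ without poles, whose components of negative degree vanish at $z_i$. Hence the invariant sections form the stabilizer $\mathfrak s_x\otimes\bar k$.

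(b) The form $\pi^*\varphi$ is a non-zero section of $\mathcal A\otimes\Omega^1_C$. Indeed, its polar part at a point over $z_i$ is $p_i\xi_i\,d\tau/\tau$, and the remainder has order at least $p_i-1$.

By Grothendieck's theorem [Gr57], $\mathcal A\cong\bigoplus_m\mathfrak s^{(m)}\otimes\mathcal O(m)$ for some grading of $\mathfrak s\otimes\bar k$. Since $\Omega^1_C=\mathcal O(-2)$, this grading is non-trivial by (b). The filtration of $\mathcal A$ by the sums over $m\ge m_0$ is its Harder–Narasimhan filtration, and so is canonical.

Consider the sections $Z$ of $\mathcal A$ such that $\operatorname{ad}Z$ preserves this filtration and acts by $m$ on the quotient of slope $m$. They form a non-empty $\Gamma$-stable affine space. By averaging and (a), the invariant ones form a non-empty affine subspace of $\mathfrak s_x\otimes\bar k$. Every automorphism of $\bar k/k$ lifts to $C$ and preserves $\mathcal A$, so this subspace is Galois stable. It therefore has a $k$-point $Z$.

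The operator $\operatorname{ad}Z$ is non-zero and diagonalizable with integer eigenvalues. So $Z$ is tangent to a non-central split torus of $L$ which fixes $x$. This contradicts the maximality of $S$. ∎

To state the resulting classification, consider pairs $(L,O)$ of the following kind:

- $L\supseteq A$ is a Levi subgroup;
- $O$ is an $L(k)$-orbit of rational points in the open $L$-orbit of some $Y=\prod Lw_iP_i/P_i$, with $w_i\in W$;
- every split torus of $L$ fixing a point of $O$ is central in $L$.

**Corollary III.2.** *A Platonic triple is of finite type. The map $(L,O)\mapsto G(k).O$ induces a bijection from the $W$-classes of these pairs onto $G(k)\backslash X(k)$.*

**Proof.** Given $x$, we may conjugate so that $S\subseteq A$. The stabilizer of $x_i$ contains a maximal split torus of $L$, so $x_i\in L(k)w_iP_i$ for some $w_i\in W$. Theorem III.1 now gives surjectivity. There are finitely many pairs $(L,Y)$, and each $Y$ has at most one open orbit over $\bar k$. Hence $X$ is of finite type.

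For $x\in O$, the split centre of $L$ is a maximal split torus of the stabilizer $G_x$. Such tori are conjugate under $G_x(k)$. So two pairs giving the same orbit are conjugate under $G(k)$. As the maximal split tori of $L$ are conjugate under $L(k)$, the conjugating element may be chosen to normalize $A$. ∎

**Remark III.3.** For the Shilov boundary, the combinatorial datum $(L,Y)$ and the open orbit $O$ take over the roles that the ranks of faces and the Maslov index play in [CN06].

Theorem III.1 does not extend to all triples of finite type. For $Sp_4$, take three general lines $\ell_1,\ell_2,\ell_3$, and let $\ell$ be the radical of their span. The triple $(\ell_1,\ell_2,\ell_3\subset\ell_3+\ell)$ is fixed only by the transvections along $\ell$, up to sign. Its orbit has dimension $9$, whereas $\dim X=10$.

## IV. Root systems of type A, B and C

**Proposition IV.1.** *For $\Sigma=A_n$, every admissible triple occurs in Table 1, and every triple in that row is of finite type.*

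**Proof.** A type $I$ cuts $n+1$ into a list $a$ of $\#I+1$ positive parts. The types it induces on $A_{j-1}$ correspond to the lists $b\le a$ with sum $j$. In particular, $I$ is regular on $A_{j-1}$ if and only if $a$ has at least $j$ parts.

Order an admissible triple by the number of parts. The critical triple on $A_2$ shows that $a^1$ has two parts. If one of them is $1$, we have $(1,*,*)$. Otherwise $a^1\ge(2,2)$, and the critical triple on $A_3$ shows that $a^2$ has at most three parts.

If $a^2$ has two parts, or if $a^3$ has at most five, the triple is Platonic and occurs in the table. In the remaining case, the critical triple on $A_5$ shows that $a^1$ has a part $2$ or $a^2$ has a part $1$. These are the last two entries of the row.

The Platonic entries are of finite type by Corollary III.2. They include all entries for $n\le2$. For $n\ge3$, Theorem A.1 shows that $G=PGL_{n+1}(D)$. By Proposition II.1 it suffices to contradict (2.2).

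- For $(1,*,*)$ we have $m_1\ge j-1$ and $m_2,m_3\ge1$.
- For $(2,I,*)$ we have $m_1\ge j-2$, so (2.2) forces $m_1=j-2$ and $m_2=1$. Now $m_2=1$ gives $j\le3$, while $m_1\ge j/2$ gives $j\ge4$.
- If $a^1$ has two parts and $a^2$ has three, one of which is $1$, then $m_1\ge j/2$, $m_2\ge(j-1)/2$ and $m_3\ge1$. ∎

**Proposition IV.2.** *For $\Sigma=B_n$ or $C_n$ with $n\ge2$, every admissible triple occurs in the appropriate row of Table 1. The triples in that row are of finite type, with the possible exception of $(3,1,*)$ for the form of $E_7$ with $\Sigma=C_3$.*

The exception is settled in Section VI.

**Proof.** In the standard coordinates, $W$ acts by signed permutations. The coordinates of $\lambda_I$ take $\#I$ different non-zero absolute values, and $0$ occurs if and only if $n\notin I$. It follows that:

- $I$ is regular on $B_2$ if $\#I\ge2$, and on $B_3$ or $C_3$ if $\#I\ge3$;
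- for $n\ge3$, every type other than $1$ and $n$ is regular on $A_2=\{e_i-e_j:i,j\le3,\ i\neq j\}$.

The critical triple on $B_2$ shows that an admissible triple has the form $(l,m,I)$. If $l$ or $m$ equals $1$, or if both equal $n$, it is in the row for split groups. If $1<l,m<n$, the critical triple on $A_2$ forces $I=1$ or $I=n$, with the same conclusion. Finally, if $l=n$ and $1<m<n$, then $l$ and $m$ induce $3$ and $2$ on $B_3$ or $C_3$. Hence $\#I\le2$.

In $B_n$ every type other than $1$ covers the short node of $B_2$, and in $C_n$ every type other than $n$ does. So in the thick case an admissible triple must in addition have a member $1$, respectively $n$. This leaves exactly the two thick rows.

For finiteness, first let $G$ come from a quadratic or symplectic form on $k^N$. We apply Lemma II.3 with $D=k$. The integer $j$ is even, because the non-zero eigenvalues occur in pairs of opposite sign. The type $l$ gives the list $(l,N-2l,l)$.

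For $(1,l,*)$ we have $m_1\ge j-2$, so (2.2) forces $m_2=1$. Then $j\le3$, so $j=2$, which contradicts (2.2).

For the type $n$ in a split group we have $N-2n\le1$. So the corresponding $m_i$ is at least $(j-1)/2$, and hence at least $j/2$. For $(n,n,*)$ the left side of (2.2) is then at least $j+1$. For $(n,l,I)$ with $\#I\le2$ it is at least $j/2+j/3+j/5>j$.

For thick $C_n$, the triples $(n,n,*)$ and $(n,l,I)$ with $\#I\le2$ are Platonic. If $G$ is a unitary group over $D$, then $(n,1,*)$ gives the lists $(n,n)$ and $(1,2n-2,1)$. The last estimate in the proof of Proposition IV.1 applies to them. ∎

## V. Root systems of type D, E and F

In this section $G$ is split. The inequality $\dim X\le\dim G$ is equivalent to
$$\dim L_{I_1}+\dim L_{I_2}+\dim L_{I_3}\ge\dim G.\tag{5.1}$$
For each root system we identify the admissible triples and check (5.1).

We use the following facts about Levi subsystems (see [BC76]). In $D_n$ and $E_n$, those of type $A_2$ are conjugate. In $E_6$ and $E_7$, isomorphic Levi subsystems are conjugate, except that $E_7$ has two classes of each of the types $3A_1$, $A_3+A_1$ and $A_5$.

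**Lemma V.1.** *Let $\Sigma$ be simply laced. If $d(I)\ge2$, then $I$ is regular on some $A_2$. If $d(I)\ge3$, it is regular on some $A_3$.*

**Proof.** The part of degree one for $\lambda_I$ generates the nilradical. So if $d(I)\geq2$ there are roots $\beta,\beta'$ of degree one whose sum is a root, and they span an $A_2$. If $d(I)\ge3$, we can choose them together with a root $\beta''$ of degree one such that $\beta+\beta'+\beta''$ is a root. The inner products of $\beta''$ with $\beta$ and $\beta'$ are at least $-1$ and have sum $-1$. Hence the three roots form a basis of an $A_3$. ∎

In types $D$ and $E$, an admissible triple therefore has a member of depth one, which we call $I_1$. In particular $E_8$ has no admissible triples. Conversely, a member of depth one rules out the critical triple on $A_2$, and it can only occupy the first place in the critical triples on $A_3$ and $A_5$.

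**V.2. Blocks.** For $\Sigma=D_n$, group the coordinates of $\lambda_I$ into blocks according to their absolute value. Let $z\ge0$ be the size of the zero block, and let $a_1,a_2,\dots$ be the sizes of the others. Let $b(I)$ be the number of non-empty blocks, and put
$$c(I)=\min(z,1)+\sum_i\min(a_i,2).$$
This is the largest number of distinct coordinates that sign changes can produce. We have $\dim L_I=\sum a_i^2+z(2z-1)$, which is at least the sum of the squares of all block sizes.

**Proposition V.3.** *For $D_n$, $n\ge4$, the admissible triples are those of Table 1, and they satisfy (5.1).*

**Proof.** The Levi subsystems of type $A_3$ or $A_5$ are those of the subgroups $GL_4$ and $GL_6$, and the system $D_3$. By symmetry, including triality for $n=4$, we may assume that $I_1=1$, or that $I_1=n$ and $n\ge5$.

**Case 1:** $I_1=1$. On $GL_j$ this type induces at most an end node. On $D_3=A_3$ it induces the middle node. A type is regular on $D_3$ if and only if it has at least three blocks. So the triple is admissible if and only if, say, $b(I_2)\le2$. This gives the first two entries of the row.

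Here $\dim L_{I_1}=\dim G-(4n-4)$. Moreover $\dim L_{I_2}\ge n^2/2\ge3n-4$ and $\dim L_{I_3}\ge n$. This proves (5.1).

**Case 2:** $I_1=n$ and $n\ge5$. This type induces only an end node on $D_3$, and it induces the middle node on $GL_4$. A type is regular on $GL_4$ if and only if $c\ge4$. So the critical triple on $A_3$ is avoided if and only if, say, $c(I_2)\le3$. This means that $I_2$ is a node or one of $\{1,2\}$, $\{1,n-1\}$, $\{1,n\}$, $\{n-1,n\}$.

Among these types, only the nodes $l$ with $4\le l\le n-2$ cover $\{2,4\}$ on $GL_6$. For the others, $I_3$ is arbitrary. For these nodes and $n\ge7$, the triple is admissible if and only if $c(I_3)\le5$.

For $n=6$ there are two classes of subsystems $GL_6$. The type $4$ covers $\{2,4\}$ on both, and the type $6$ covers $3$ on just one. A type with $c=6$ is regular on both classes if it has a block of size one. Otherwise it is $\{2,4,6\}$ or $\{2,4,5\}$, and regularity requires exactly three sign changes. So does covering $3$ with the type $6$. Hence $\{2,4,6\}$ is regular on the class in question and $\{2,4,5\}$ is not. This gives the remaining entries.

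Since $\dim L_{I_1}=n^2$, inequality (5.1) asks for $\dim L_{I_2}+\dim L_{I_3}\ge n^2-n$. When $I_3$ is arbitrary, it suffices that $\dim L_{I_2}-(n^2-2n)\ge0$. This difference is:

- $2$ for $\{1,n-1\}$, $\{1,n\}$ and $\{n-1,n\}$;
- $(n-3)(n-4)$ for $\{1,2\}$;
- $(n-5)(n-6)$ for the node $3$.

The other nodes in question are subsets of these pairs, so they have larger Levi subgroups.

Finally let $I_2=l$ with $4\le l\le n-2$, so that $n\ge6$. With $z=n-l$,
$$3\dim L_{I_2}=2n^2-n+(n-3z)(n-3z+1)\ge2n^2-n.$$
So we need $3\dim L_{I_3}\ge n^2-2n$. This is clear if $b(I_3)\le3$. If $b(I_3)=4$ and $c(I_3)\le5$, two blocks have size one, and
$$\dim L_{I_3}\ge2+\tfrac12(n-2)^2\ge\tfrac13(n^2-2n).$$
If $b(I_3)=5$, then $z=n-4$ for $I_3$, and $3\dim L_{I_3}-n^2+2n=(n-5)(5n-24)>0$. ∎

**Proposition V.4.** *For $E_6$ and $E_7$, the admissible triples are those of Table 1, and they satisfy (5.1).*

**Proof.** We may take $I_1=1$ in $E_6$ and $I_1=7$ in $E_7$. This type induces the node $1$ on a subsystem $D_5$, and therefore the middle node on $A_3$. By Lemma V.1, the critical triple on $A_3$ is avoided if and only if, say, $d(I_2)\le2$.

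For such triples, (5.1) follows from the lower bounds $46+28+6\ge78$ in $E_6$ and $79+49+7\ge133$ in $E_7$.

It remains to examine $A_5$. Normalize the roots to have squared length $2$. To cover $3$ on $A_5$, a coweight needs squared length at least $3/2$. To cover $\{2,4\}$ it needs at least $4$. In $E_6$ we have $|\lambda_1|^2=4/3$, so there is no further condition.

In $E_7$ the types of depth at most two are $7,1,2,6$, with squared lengths $3/2,\,2,\,7/2,\,4$. So only $I_2=6$ gives a further condition. Moreover $7$ covers $3$ on a subsystem $A_5$ only if the middle fundamental coweight of that subsystem is a coweight of $E_7$. This fails for the class with nodes $1,3,4,5,6$, since the value on $\alpha_2$ is $-3/2$.

For the other class we use coordinates $(a;b)\in\mathbb R^6\times\mathbb R^3$ with $\sum a_i=\sum b_p=0$. The roots of $E_7$ are
$$a_i-a_j,\qquad b_p-b_q,\qquad\pm(a_i+a_j-b_p)\qquad(i\ne j,\ p\neq q),$$
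and those of the first kind form our $A_5$. The coweights $\frac12(1,1,1,-1,-1,-1;0)$ and $(1,1,0,0,-1,-1;0)$ have squared lengths $3/2$ and $4$, so they are conjugate to $\lambda_7$ and $\lambda_6$. Thus $(7,6,I)$ is admissible if and only if $I$ is not regular on this $A_5$.

Call a subsystem $A_3+A_1$ *special* if half the sum of its three mutually orthogonal simple roots is a weight. For a subdiagram this means that these roots are $\alpha_2,\alpha_5,\alpha_7$. This property distinguishes the two classes of type $A_3+A_1$.

*Claim.* The type $I$ is regular on $A_5$ if and only if the root system of $L_I$ contains no $A_3$, or is $A_3$, $D_4$ or a non-special $A_3+A_1$.

Let $\Phi$ be the set of roots vanishing on a vector $(a;b)$ whose $a_i$ are distinct, and suppose that $\Phi$ contains an $A_3$. The roots are graded by $\mathbb Z/3$, with those of the first two kinds in degree zero. Every $A_3$ has a root of degree zero, so we may assume that $b_1=b_2$. For fixed $p$, the pairs $\{i,j\}$ with $a_i+a_j=b_p$ are disjoint.

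If $b=0$, there are one or three such pairs, and $\Phi$ is $A_3$ or $D_4$.

If $b\ne0$, then $b_1$ and $b_3$ are non-zero and distinct. So there are at most two pairs for each of these values, and $\Phi$ has at most $1+4+2=7$ positive roots. Hence $\Phi$ is $A_3$ or $A_3+A_1$. In the second case we may assume that the pairs are $\{1,2\},\{3,4\}$ for $b_1$ and $\{5,6\},\{1,3\}$ for $b_3$. The factor $A_1$ is given by $a_1+a_3-b_3$. The root $a_1-a_2$ has inner product $1$ with this root and is orthogonal to the factor $A_3$. So $\Phi$ is not special.

Conversely, the following vectors have distinct $a_i$:

| $(a;b)$ | $\Phi$ |
|---|---|
| $(4,-4,2,1,-2,-1;\ 0,0,0)$ | $D_4$ |
| $(3,-2,-5,6,10,-12;\ 1,1,-2)$ | $A_3+A_1$ |
| $(4,-4,2,1,-2,-1;\ 0,3,-3)$ | $2A_2+A_1$ |
| $(1,-2,3,-6,-4,8;\ -1,-3,4)$ | $A_2+3A_1$ |

Every Levi subsystem without an $A_3$ is conjugate to a subsystem of one of the last two. This proves the claim.

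Now read off the types that are not regular. They include all nodes, and all pairs except $35,45,46,47$, whose complements contain no $A_3$. For $\#I=3$ the complement must be an $A_4$ or a special $A_3+A_1$. This gives $567,267,127,137,123$ and $136,134$. Every larger type is regular. ∎

**Proposition V.5.** *For split $F_4$, the admissible triples are those of Table 1, and they satisfy (5.1). For thick $F_4$ there are none.*

**Proof.** In the usual coordinates, $W$ contains the signed permutations, and
$$\lambda_1=(1,1,0,0),\quad\lambda_2=(2,1,1,0),\quad\lambda_3=(3,1,1,1),\quad\lambda_4=(2,0,0,0)\sim(1,1,1,1).$$
Every $\lambda_I$ has a conjugate with two non-zero coordinates, so every type covers the short node of $B_2$. This settles the thick case.

Induced types depend only on the arrangement of root hyperplanes. In the split case admissibility is therefore preserved by the flip of the Coxeter graph.

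Every type containing $1$, $2$ or $3$ is regular on the long $A_2$. The type $4$ is not, since long roots take only the values $0,\pm2$ on $\lambda_4$. Using the flip, we see that the critical triples on $A_2$ are avoided exactly by the triples $(1,4,I)$. These also avoid the critical triples on $B_2$, because $1$ and $4$ have depth two.

On the subsystem $B_3$ of the last three coordinates, $4$ covers $3$ and $1$ covers $2$. Using the flip again, $(1,4,I)$ is admissible if and only if $I$ is regular neither on $B_3$ nor on $C_3$. This holds if $d(I)\le4$.

A type of larger depth contains a pair other than $\{1,4\}$. Up to the flip, this pair is $\{1,2\}$, $\{1,3\}$ or $\{2,3\}$. The corresponding coweights $(3,2,1,0)$, $(4,2,1,1)$, $(5,2,2,1)$ become regular on $B_3$ after a permutation.

Finally, (5.1) follows from $22+22+12\ge52$. ∎

**Theorem V.6.** *For a split group of type $D_n$, $E_n$ or $F_4$, every admissible triple is of finite type.*

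**Proof.** We may assume that $k=\bar k$. If the triple is not of finite type, Proposition II.2 gives induced types $J_i$ on an irreducible Levi subsystem with $\dim Y>\dim H$. No $J_i$ is empty, since two flag varieties together have dimension less than $\dim H$. By transitivity, $(J_1,J_2,J_3)$ is admissible.

If $H$ is of type $A$, $B$ or $C$, then $Y$ is of finite type by Section IV, so $\dim Y\le\dim H$. In the other types the same inequality is (5.1). This is a contradiction. ∎

**Remark V.7.** In [BDEK17] the triple $(1,4,\{1,4\})$ of $F_4$ is reported to have infinitely many orbits. Our result disagrees on this one triple: since $d(\{1,4\})=4$, it is of finite type by Proposition V.5 and Theorem V.6.

## VI. The classification

**Theorem VI.1.** *Let $G$ be a simple group over a field $k$ of characteristic zero, and let $X$ be a product of $r$ flag varieties of $G$ of positive dimension. Then $X$ is of finite type for $r\le2$ and is not of finite type for $r\ge4$. For $r=3$ the following are equivalent:*

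1. *$X$ is of finite type.*
2. *The triple of types contains none of the critical triples of Table 2.*
3. *The triple of types occurs in Table 1, up to permutations and automorphisms of the Dynkin diagram.*

*If $k$ is a local field, for instance $\mathbb R$, these conditions say that $G(k)$ has finitely many orbits in $X(k)$.*

**Proof.** By I.1 we may assume that $G$ is absolutely simple. The statements for $r\ne3$ and the implication (1)⇒(2) follow from I.1 and Proposition I.6.

For $BC_n$ and $G_2$ no triple is admissible. For the other root systems, (2)⇒(3) was proved in Sections IV and V.

For (3)⇒(1), Theorem A.1 shows that $G$ is split if $\Sigma$ is $D_n$, $E_n$, or $F_4$ and not thick. Section V applies to these groups. Section IV covers the rest, except for the triples $(3,1,*)$ of the form of $E_7$ with $\Sigma=C_3$. Over $\bar k$ these become triples $(7,1,*)$, which are of finite type by Proposition V.4 and Theorem V.6. ∎

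Taking the third type to be $\Pi$, we obtain all pairs of flag manifolds on whose product a minimal parabolic subgroup has finitely many orbits. Taking three equal types, we obtain the real counterpart of the situation in [CN06].

**Corollary VI.2.** *Let $G$ be a real simple Lie group and $P$ a proper parabolic subgroup. Then $(G/P)^3$ has finitely many orbits if and only if one of the following holds:*

- *the unipotent radical of $P$ is abelian;*
- *$G$ is locally $Sp_{2n}(\mathbb R)$ or $Sp_{2n}(\mathbb C)$, and $P$ is the stabilizer of a line;*
- *$G$ is locally $SO(n,n+1)$ or $SO_{2n+1}(\mathbb C)$, and $P$ is the stabilizer of a maximal isotropic subspace.* ∎

**Corollary VI.3.** *Let $G$ be a real simple Lie group which is not locally isomorphic to $SL_n(\mathbb H)$ or $Sp(n,n)$. Then a multiple flag manifold of $G$ is of finite type if and only if its complexification is. This fails for $SL_n(\mathbb H)$ with $n\ge4$ and for $Sp(n,n)$ with $n\ge3$.*

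**Proof.** Only the passage from $\mathbb R$ to $\mathbb C$ needs proof. For split and complex groups it is clear from Theorem VI.1. Depth is unchanged by complexification, so Platonic triples remain of finite type.

The remaining triples are $(1,l,*)$ for $SO(n,q)$, and $(n,1,*)$ for $SU(n,n)$, $SO^*(4n)$ and $E_{7(-25)}$. The first complexifies to $(1,l,*)$ in type $B$ or $D$, or to $(1,\{N-1,N\},*)$ in $D_N$. The others complexify to $(n,\{1,2n-1\},*)$ in $A_{2n-1}$, to $(2n,2,*)$ in $D_{2n}$, and to $(7,1,*)$ in $E_7$. All of these are in Table 1.

For $SL_n(\mathbb H)$, the triple $(1,\Pi,\Pi)$ is of finite type. Its complexification has the lists $(2,2n-2)$, $(2,\dots,2)$, $(2,\dots,2)$, so it contains the critical triple on $A_3$ if $n\ge4$. For $Sp(n,n)$, the triple $(n,1,\Pi)$ is of finite type. It complexifies to $(2n,2,\{2,4,\dots,2n\})$ in $C_{2n}$, which is not in Table 1 if $n\ge3$. ∎

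## Appendix: The non-split groups

We use the following part of Tits' classification [Ti66, Table II]. Over $\mathbb R$ it amounts to the usual table of restricted root systems and multiplicities.

**Theorem A.1.** *Let $G$ be an absolutely simple non-split group over a field $k$ of characteristic zero. Suppose that $\Sigma$ is reduced and has rank $n\ge2$. Up to isogeny, $G$ is one of the following:*

(a) *$SL_{n+1}(D)$ for a central division algebra $D$, with $\Sigma=A_n$;*

(b) *a form of $E_6$ with $\Sigma=A_2$;*

(c) *the group of a quadratic form of Witt index $n$ and dimension at least $2n+2$, with $\Sigma=B_n$;*

(d) *the group of a hyperbolic $\pm$hermitian form of dimension $2n$ over a division algebra $D\ne k$ with involution, with $\Sigma=C_n$;*

(e) *a form of $E_7$ with $\Sigma=C_3$, whose types $1,2,3$ become $1,6,7$ over $\bar k$;*

(f) *a group with $\Sigma=F_4$ or $G_2$.*

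*In (c), (d) and (e), and for $\Sigma=F_4$, the root system is thick. In (a), (c) and (d), the type $I$ corresponds to flags of subspaces whose dimensions are the elements of $I$; in (c) and (d) these subspaces are isotropic.*
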